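\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\BRST}{\mathrm{BRST}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Barc}{Bar}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
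\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Hodge degeneration for derived Hamiltonian reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quantum Hamiltonian reduction of differential operators on a smooth affine $G$-variety is a flat deformation of the classical derived reduction in every cohomological degree, provided the weights of the action satisfy an explicit inequality. The moment map need not be flat. For a reductive subgroup $H$ acting on $G/H$, the underlying degeneration holds exactly when $L^2(G/H)$ is tempered. We also identify the completed coisotropic intersection and the completed tensor product of brace modules with the BRST algebras, compatibly with brackets and products. This answers two questions of Safronov. The completion cannot be omitted.
\end{abstract}

\maketitle

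\section*{Introduction}

This paper is concerned with two questions about derived Hamiltonian reduction:
\begin{itemize}
\item Do its descriptions as a coisotropic intersection and as a BRST complex give the same algebra?
\item Is the cohomology of the quantum reduction a quantization of the cohomology of the classical one?
\end{itemize}
Our main theorem addresses the second question, which has content precisely when the zero fiber of the moment map is not a classical scheme.

\subsection*{Coisotropic intersections}

Let $B$ be a dg Poisson algebra with a moment map $\Sym\g\to B$. Safronov \cite{Saf} constructed a homotopy Poisson structure on the bar complex
\[R(B)=\C^\bullet(\g,\bC)\otimes^{\mathbb L}_{\C^\bullet(\g,\Sym\g)}\C^\bullet(\g,B).\]
For a quantum moment map $\U\g\to B$ he constructed a product on the analogous complex $R_q(B)$ of Hochschild cochains. He asked whether these structures agree with those on the BRST complexes of Kostant and Sternberg \cite{KS}, see \cite[Remarks 2.8 and 4.8]{Saf}. The answer is as follows (Theorems \ref{thm:classical} and \ref{thm:quantum}).

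\begin{theorem}
The completion of $R(B)$ by ghost number is quasi-isomorphic to the classical BRST complex as a homotopy Poisson algebra. For unimodular $\g$, the completion of $R_q(B)$ is quasi-isomorphic to the quantum BRST complex as a dg algebra.
\end{theorem}

Without completion even the underlying complexes differ (Proposition \ref{prop:uncompleted}), so \cite[Corollaries 2.7 and 4.7]{Saf} have to be read with completed bar complexes. This agrees with the principle, used throughout \cite{CPTVV}, that Chevalley--Eilenberg algebras should be kept together with their weights.

\subsection*{Quantization}

Let a connected reductive group $G$ act on a smooth affine variety $X$, and let $\chi$ be a rational character of $G$. The operators $\xi_X-\chi(\xi)$, $\xi\in\g$, form a quantum moment map with values in $\D(X)$. The resulting Koszul complex
\[K_\chi(X)=\D(X)\otimes\Sym(\g[1])\]
is filtered, and its associated graded is the algebra of functions on the derived zero fiber of $\mu\colon\T^*X\to\g^*$.

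If $\mu$ is flat, the spectral sequence of this filtration degenerates for degree reasons. This is the setting of the good stacks of Beilinson and Drinfeld \cite[Section 1.1]{BD} and of Holland's theorem \cite{Ho}. Flatness already fails for the adjoint action, and in general there are nonzero differentials.

For a cocharacter $\lambda$ acting on a vector space $V$, let $\rho_V(\lambda)$ be the sum of its positive weights, counted with multiplicity. Our main result is the following (Theorem \ref{thm:main} and Corollary \ref{cor:brst}).

\begin{theorem}
Suppose that
\begin{equation}
\rho_{\T_xX}(\lambda)-\rho_\g(\lambda)\geq\langle\chi,\lambda\rangle
\tag{$*$}\label{eq:star}
\end{equation}
for every cocharacter $\lambda$ of $G$ and every $\lambda$-fixed point $x\in X$. Then
\[\gr H^{-i}(K_\chi(X))\cong\mathrm{Tor}_i^{\Sym\g}(\cO(\T^*X),\bC)\]
for all $i$. In particular, the symbols of the left ideal generated by the quantum moment map form the ideal generated by the classical one. Moreover, the associated graded of quantum BRST cohomology is classical BRST cohomology, as a graded Poisson algebra.

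If \eqref{eq:star} is strict for all $\lambda\neq0$, then $\mu$ is flat.
\end{theorem}

The hypothesis holds for the adjoint actions on $\g$ and on $G$, and for every affine quiver with dimension vector $n\delta$ and a suitable $\chi$. For a connected reductive subgroup $H$ of a semisimple group $G$ we obtain an exact criterion: the spectral sequence for the action of $H$ on $G/H$ degenerates if and only if $L^2(G/H)$ is tempered (Corollary \ref{cor:tempered}). We do not obtain a necessary and sufficient condition for arbitrary actions, and we only treat cotangent bundles.

The proof realizes $K_\chi(X)$ as an isotypic component of the direct image along the action map $G\times X\to X\times X$. This map is not proper, and the order filtration differs from the Hodge filtration by forms with higher poles on the boundary of a compactification of $G$. Under \eqref{eq:star} these forms do not contribute to our isotypic component, so Saito's strictness theorem applies.

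Several ingredients have a history. Ginzburg \cite{Gi} applied Hodge modules to the commuting variety through the Harish-Chandra module. Discarding a boundary because of its weights is the method of Teleman's quantization theorem \cite{Te}, and the left side of \eqref{eq:star} is the window width of \cite{HL}. Versions of the inequality occur in the temperedness criterion of Benoist and Kobayashi \cite{BK1} and in Gaiotto and Witten's division of gauge theories into good, ugly and bad \cite{GW}. For the adjoint action, the invariant part of the case $i=0$ is equivalent to a theorem of Li, Nadler and Yun \cite{LNY}, see Example \ref{ex:adjoint}.

\subsection*{Notation}

The ground field is $\bC$, differentials have degree $1$, and $\g$ is a finite-dimensional Lie algebra with basis $x_i$ and structure constants $f_{ij}^k$. The corresponding bases of $\g[1]$ and $\g^*[-1]$ are $b_i$ and $c^i$, and $\Lambda=\Sym(\g^*[-1])$. Repeated indices are summed. We write $\Barc(N,A,M)=N\otimes\T_\bullet(A[1])\otimes M$ for the two-sided bar complex, formed with direct sums.

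A complex $K$ with an increasing filtration, exhaustive and bounded below, is \emph{strict} if $H(F_rK)\to H(K)$ is injective for all $r$. Equivalently, $F_rK\cap\d K=\d F_rK$. In this case $\gr H(K)\cong H(\gr K)$.

\section{Classical Hamiltonian reduction}

\subsection{Bar complex}

Let $B$ be a $\bP_1$-algebra, that is, a dg Poisson algebra. Let $\mu\colon\Sym\g\to B$ be a Poisson morphism and put $\mu_i=\mu(x_i)$. Set
\[A=\C^\bullet(\g,\Sym\g),\qquad M=\C^\bullet(\g,B),\qquad N=\C^\bullet(\g,\bC).\]
Then $A$ is the algebra of polyvector fields on $\g^*$. Its differential is $\{\gamma,-\}$, where $\gamma$ is the linear Poisson bivector. The coisotropic structure of \cite[Proposition 2.5]{Saf} is the algebra map $f\colon A\to\Z(M)$ to polyvector fields on $M$ given by
\[f(c^i)=c^i,\qquad f(x_i)=\mu_i-\partial/\partial c^i.\]
Let $f_k$ denote its $k$-vector component. The structure on $N$ is the same with $\mu=0$.

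A $\widehat\bP_1$-algebra is a commutative dg algebra with $L_\infty$ operations $l_k$ that are derivations in each argument. By \cite[Theorem 1.18]{Saf}, $R(B)=\Barc(N,A,M)$ is a $\widehat\bP_1$-algebra under the shuffle product. The operation $l_1$ is the bar differential. The operation $l_2$ restricts to the bracket of $M$, to zero on $N$ and to the shuffle bracket on $\T_\bullet(A[1])$. The only other nonzero operations on elements of the three factors are
\begin{equation}\label{eq:lk}
l_{k+1}([a_1|\dots|a_p],m_1,\dots,m_k)=\pm[a_1|\dots|a_{p-1}]\,f_k(a_p;m_1,\dots,m_k)
\end{equation}
and their mirror images for $N$.

\begin{defn}
The \emph{weight} of a monomial in $R(B)$ is the total number of ghosts $c^i$ in it. We denote by $\widehat R(B)$ the degreewise completion with respect to weight.
\end{defn}

The operation $l_k$ lowers weight by at most $k-1$, so it extends to $\widehat R(B)$.

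The classical BRST algebra $\BRST(B)$ is $\Sym(\g[1]\oplus\g^*[-1])\otimes B$ with $\{b_i,c^j\}=\delta_i^j$ and differential $\d_B+\{Q,-\}$, where
\begin{equation}\label{eq:Q}
Q=c^i\mu_i-\tfrac12f_{ij}^kc^ic^jb_k.
\end{equation}

\subsection{Twisting}

Let $R_0(B)$ be the bar complex obtained by setting the bracket of $\g$ and the moment map to zero. It has the same underlying graded algebra as $R(B)$.

We consider elements $\Theta\in\widehat R_0(B)$ of degree one that are the sum of $m=\pm c^i\mu_i\in M$ and terms of weight at least two. With the usual normalization of signs for $L_\infty$-algebras, the twisted operations are
\[l_k^\Theta(r_1,\dots,r_k)=\sum_{j\geq0}\frac1{j!}\,l_{k+j}(\Theta,\dots,\Theta,r_1,\dots,r_k),\qquad k\geq0.\]
These sums converge. Indeed, $f_j(a)=0$ once $j$ exceeds the degree of $a$ in the $x_i$, and each inserted term of weight at least two raises the weight. The twisted operations form a curved $\widehat\bP_1$-structure. The element $\Theta$ is \emph{Maurer--Cartan} if the curvature $l_0^\Theta$ vanishes.

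\begin{prop}\label{prop:twist}
For a suitable choice of signs, $\Theta=m\pm[\gamma]$ is a Maurer--Cartan element and $R_0(B)^\Theta=R(B)$.
\end{prop}
\begin{proof}
The element $[\gamma]$ is primitive for deconcatenation. Hence twisting preserves the compatibility of the operations with the coproduct of $\T_\bullet(A[1])$ and with its coactions on the one-sided bar complexes. These comodules are cofree, so the twisted operations are determined by their components in $A[1]$, $M$ and $N$, as in \cite[Section 1.5]{Saf}. We compare these components with those of $R(B)$.

The brackets on $A$, $M$ and $N$ are unchanged, and no higher brackets appear on them, because $\gamma$ is linear in the $x_i$. The differential of $A$ becomes $\pm\{\gamma,-\}$, and we choose the sign of $[\gamma]$ to make it $\{\gamma,-\}$. By \eqref{eq:lk}, the map $f$ is composed with the exponential of contraction with $m$. This is an algebra automorphism which fixes $c^i$ and adds $\pm\mu_i$ to $\partial/\partial c^i$. We choose the sign of $m$ to obtain the map $f$ of $R(B)$.

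It remains to treat the differentials of $M$ and $N$ and the curvature $\kappa$. Since $\{\gamma,\gamma\}=0$, the curvature lies in $M$ and has weight two. Therefore $l_2^\Theta(\kappa,[c^i])=0$, and $l_3^\Theta(\kappa,[x_i],\beta)=0$ for $\beta\in B$. So the uncurved Jacobi identities on $[c^i]$ and on $([x_i],\beta)$ hold for both structures.

The first identity determines $\d c^i$ in $M$ and in $N$. The second determines $\partial(\d\beta)/\partial c^i$. As $\d\beta-\d_B\beta$ has weight one in both structures, it determines $\d\beta$. Thus all operations with $k\geq1$ agree. In particular $(l_1^\Theta)^2[x_i]=0$, which says that $\partial\kappa/\partial c^i=0$. Hence $\kappa=0$.
\end{proof}

\subsection{Comparison with the BRST complex}

Let $\BRST_0(B)$ be the BRST algebra with differential $\d_B$. Define an algebra map
\[\iota\colon\BRST_0(B)\to R_0(B),\qquad b_i\mapsto\pm[x_i],\quad c^i\mapsto\pm c^i\in M,\quad\beta\mapsto\beta\in M.\]
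On the images of the generators, the only nonzero operations are those of $B$ and $l_2([x_i],c^j)=\pm\delta_i^j$. So the signs can be chosen to make $\iota$ a morphism of $\widehat\bP_1$-algebras with $\iota(c^i\mu_i)=m$.

\begin{thm}\label{thm:classical}
There is a zig-zag of quasi-isomorphisms of $\widehat\bP_1$-algebras between $\widehat R(B)$ and $\BRST(B)$, natural in $B$.
\end{thm}
\begin{proof}
Both $\Theta$ and $\iota(Q)$ are Maurer--Cartan elements with weight one part $m$. The weight-preserving part $\delta$ of either twisted differential is the differential of
\[\Barc(\Lambda,\Lambda\otimes\Sym\g,\Lambda\otimes B).\]
Multiplying the ghosts maps this complex to $\Lambda\otimes\Barc(\bC,\Sym\g,B)$. This is a quasi-isomorphism, since both sides come from free resolutions of $\Lambda$ over $\Lambda\otimes\Sym\g$. Its composite with $\gr\iota$ is the standard inclusion of the Koszul complex. Thus $\gr\iota$ is a quasi-isomorphism. By completeness, so is
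\[\iota\colon\BRST(B)\to\widehat R_0(B)^{\iota(Q)}.\]

We now connect $\Theta$ to $\iota(Q)$, following the usual proof of uniqueness of the BRST charge \cite{St}. Take first $B=\Sym\g$. Then the $\delta$-cohomology is $\Lambda$, so in weight $j$ it is concentrated in degree $j$. Let $\Omega=\bC[t,\d t]$, and let $\Omega_0\subset\Omega$ be the forms restricting to zero at $t=0,1$. The cohomology of $\Omega_0$ is $\bC[-1]$.

We construct, weight by weight, a Maurer--Cartan element $\widetilde\Theta=m+\cdots$ of $R_0(B)\widehat\otimes\Omega$ with endpoints $\Theta$ and $\iota(Q)$. Suppose that it is defined, with vanishing curvature, in weights below $j\geq2$. Choose any weight $j$ term with the correct endpoints. By the Bianchi identity, the weight $j$ part of the curvature is a $(\delta+\d_t)$-cocycle of degree two in $R_0(B)\otimes\Omega_0$. Its class lies in the degree one, weight $j$ part of $\Lambda$, which is zero. Subtracting a primitive from the chosen term completes the step.

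For general $B$, push $\widetilde\Theta$ forward along $\mu$. We obtain
\[\widehat R(B)\longleftarrow(R_0(B)\widehat\otimes\Omega)^{\widetilde\Theta}\longrightarrow\widehat R_0(B)^{\iota(Q)}\longleftarrow\BRST(B),\]
where we have used Proposition \ref{prop:twist}. The two evaluation maps are quasi-isomorphisms on associated gradeds, hence quasi-isomorphisms.
\end{proof}

\section{Quantum Hamiltonian reduction}

\subsection{Braces as endomorphisms}

Let $U=\U\g$, with counit $\epsilon$, and let $\mu\colon U\to B$ be a morphism of dg algebras. Put
\[R_q(B)=\Barc(\CC^\bullet(U,\bC),\CC^\bullet(U,U),\CC^\bullet(U,B)).\]
We denote elements of the three factors by $n$, $[a_1|\dots|a_p]$ and $m$. All signs in this subsection are Koszul signs.

The product of \cite[Theorem 3.10]{Saf} is described as follows. The elements $m$ multiply by the cup product, the elements $n$ by its opposite, and the two kinds commute. One has $n\otimes[a]\otimes m=\pm[a]\cdot n\cdot m$, and
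\begin{align*}
[a_1|\dots|a_p]\cdot[a'_1|\dots|a'_q]&=\textstyle\sum\pm[a'_1|\dots|a_1\{a'_i,\dots\}|\dots|a_p\{a'_j,\dots\}|\dots|a'_q],\\
m\cdot[a_1|\dots|a_p]&=\textstyle\sum\pm[a_1|\dots|a_i]\cdot m\{a_{i+1},\dots,a_p\},\\
n\cdot[a_1|\dots|a_p]&=\textstyle\sum\pm[a_{i+1}|\dots|a_p]\cdot n\{a_1,\dots,a_i\}.
\end{align*}

The weight $w$ of a tensor of cochains is the sum of their arities. Let $\widehat R_q(B)$ be the completion by weight. Each brace insertion lowers weight by one. So if $s$ has bar length $\ell$, all terms of $rs$ have weight at least $w(r)+w(s)-\min(w(r),\ell)$. Therefore the product extends to $\widehat R_q(B)$.

Let $P=\Barc(\bC,U,B)$, regarded as a right dg $B$-module.

\begin{prop}\label{prop:end}
There is a quasi-isomorphism of dg algebras $\Phi\colon\widehat R_q(B)\to\End_B(P)$.
\end{prop}
\begin{proof}
Let $[a_1|\dots|a_p]$ act on a word $[u_1|\dots|u_k]\beta$ by applying $a_1,\dots,a_p$, in this order, to disjoint blocks of consecutive letters in all possible ways. Let
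\begin{align*}
\Phi(m)[u_1|\dots|u_k]\beta&=\textstyle\sum\pm[u_1|\dots|u_i]\,m(u_{i+1},\dots,u_k)\beta,\\
\Phi(n)[u_1|\dots|u_k]\beta&=\textstyle\sum\pm n(u_1,\dots,u_i)[u_{i+1}|\dots|u_k]\beta.
\end{align*}
In a composite of two such operators, each letter produced by the first is either consumed by a cochain of the second, giving a brace, or is left in the word. This yields exactly the relations above, so $\Phi$ is multiplicative.

The differential of $P$ is $\d_B+\Phi(\vartheta)$, where $\vartheta=\pm\epsilon\pm[\mathrm{mult}]\pm\mu$. By the same relations, the commutator with $\vartheta$ is the Hochschild differential on $m$ and $n$, and the bar differential on $[a_1|\dots|a_p]$. Hence $\Phi$ is a chain map.

An element of weight $p$ kills words of length less than $p$. So $\Phi$ extends to a map of complete filtered complexes with target $\prod_p\Hom(U[1]^{\otimes p},P)$. For a right $U$-module $L$ put $L^\natural=\bigoplus_p\Hom(U[1]^{\otimes p},L)$, without the Hochschild differential. Concatenating inputs defines a chain map
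\[\phi_L\colon\Barc(L^\natural,U^\natural,B^\natural)\to\Barc(L,U,B)^\natural,\]
and $\gr\Phi=\phi_\bC$. For $L=U$ both sides are resolutions of $B^\natural$, compatibly with $\phi_U$. Both sides are exact functors of $L$, and $\bC$ has a finite resolution by free $U$-modules of finite rank. Hence $\phi_\bC$ is a quasi-isomorphism, and so is $\Phi$.
\end{proof}

\subsection{Comparison with the BRST complex}

Assume that $\g$ is unimodular. The quantum BRST algebra is $\BRST_q(B)=\mathrm{Cl}\otimes B$ with differential $\d_B+[Q,-]$. Here $\mathrm{Cl}$ is the Clifford algebra with $[b_i,c^j]=\delta_i^j$, and $Q$ is given by \eqref{eq:Q}.

\begin{thm}\label{thm:quantum}
There is a zig-zag of quasi-isomorphisms of dg algebras between $\widehat R_q(B)$ and $\BRST_q(B)$.
\end{thm}
\begin{proof}
We have $\mathrm{Cl}=\End(\Sym(\g[1]))$, and $\d_B+Q$ is the Chevalley--Eilenberg differential of $P'=\Sym(\g[1])\otimes B$. Thus $\BRST_q(B)=\End_B(P')$, as in \cite{KS,Se}.

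Antisymmetrization embeds $P'$ in $P$ as a subcomplex and a graded direct summand. It is induced by a map between free resolutions of $\bC$ over $U$, so $P/P'$ is contractible. Let $E\subset\End_B(P)$ be the dg subalgebra preserving $P'$. The inclusion has cokernel $\Hom_B(P',P/P')$. The surjection $E\to\End_B(P')$ has kernel $\Hom_B(P/P',P)$. Both are acyclic, and we conclude by Proposition \ref{prop:end}.
\end{proof}

We have $[Q,\beta]=c^i[\mu_i,\beta]$ and $[Q,b_i]=\mu_i+f_{ji}^kc^jb_k$. So writing all $c^i$ to the left identifies
\begin{equation}\label{eq:normal}
\BRST_q(B)\cong\C^\bullet(\g,B\otimes\Sym(\g[1])).
\end{equation}
The inner complex is the Chevalley--Eilenberg chain complex for right multiplication by $\mu$, and it carries the diagonal adjoint action.

\begin{prop}\label{prop:uncompleted}
Let $G\neq1$ be a connected semisimple group acting on itself by translations. Then $H^0R(\cO(\T^*G))$ and $H^0R_q(\D(G))$ are infinite-dimensional, while both BRST complexes have cohomology $H^\bullet(\g)$.
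\end{prop}
\begin{proof}
For a rational $G$-module $E$, the inclusion $\Lambda^G\otimes E^G\to\C^\bullet(\g,E)$ is a quasi-isomorphism. It is multiplicative if $E$ is an algebra. Bar complexes preserve quasi-isomorphisms, so
\[R(B)\simeq\Lambda^G\otimes\bigl(\bC\otimes^{\mathbb L}_{(\Sym\g)^G}B^G\bigr).\]
For $B=\cO(\T^*G)$ we have $B^G=\Sym\g$, which is free of infinite rank over $(\Sym\g)^G$ by Kostant's theorem. So $H^0R(B)$ is infinite-dimensional: it is the ring of functions on the nilpotent cone.

For $B=\D(G)$, first replace Hochschild cochains by Chevalley--Eilenberg cochains using the multiplicative quasi-isomorphism of \cite[Proposition 4.1]{Saf}. The same argument gives the quotient of $\U\g$ by the trivial central character.

In both cases the Koszul complex resolves $\cO(G)$. So the BRST cohomology is $H^\bullet(\g,\cO(G))=H^\bullet(\g)$.
\end{proof}

\section{Classical limits}

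\subsection{Quantum Koszul complex}

Let $G$ be connected and reductive, let $X$ be a smooth affine $G$-variety, and let $\chi\in\Hom(G,\mathbb G_m)\otimes\mathbb Q$. Write $\xi_X$ for the derivation by which $\xi\in\g$ acts on $\cO(X)$, and put $\mu_\chi(\xi)=\xi_X-\chi(\xi)$.

\begin{defn}
The \emph{quantum Koszul complex} $K_\chi(X)$ has $\D(X)\otimes\bigwedge^k\g$ in degree $-k$ and differential
\begin{align*}
\d(P\otimes\xi_1\wedge\dots\wedge\xi_k)={}&\sum_i(-1)^{i+1}P\mu_\chi(\xi_i)\otimes\xi_1\wedge\dots\widehat\xi_i\dots\wedge\xi_k\\
&+\sum_{i<j}(-1)^{i+j}P\otimes[\xi_i,\xi_j]\wedge\xi_1\wedge\dots\widehat\xi_i\dots\widehat\xi_j\dots\wedge\xi_k.
\end{align*}
The subcomplex $F_r$ is spanned by the tensors with $\mathrm{ord}(P)+k\leq r$.
\end{defn}

Each $F_r$ is a complex of $G$-equivariant coherent $\cO_X$-modules under left multiplication. The associated graded is the Koszul complex of $\mu\colon\T^*X\to\g^*$.

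\begin{thm}\label{thm:main}
If \eqref{eq:star} holds, then $K_\chi(X)$ is strict. If \eqref{eq:star} is a strict inequality for all $\lambda\neq0$, then $\gr K_\chi(X)$ has cohomology only in degree zero and $\mu$ is flat.
\end{thm}

Flatness follows from the vanishing. Indeed, the vanishing gives flatness along $\mu^{-1}(0)$, and the flat locus is open and stable under scaling the fibers of $\T^*X$.

Passing to a finite cover of $G$, we may assume that $\chi$ is a character. Until Section \ref{sect:slices} we take $X=V$ to be a representation. Then \eqref{eq:star} reads $\rho_V(\lambda)-\rho_\g(\lambda)\geq\langle\chi,\lambda\rangle$ for all $\lambda$.

\subsection{The action map}

Put $Y=G\times V$, $e=\dim Y$ and $S=V\times V$, and consider
\[\alpha\colon Y\to S,\qquad(g,v)\mapsto(v,w)=(v,gv).\]
Let $G$ act on $Y$ by left translation of $g$, and on $S$ \emph{through the second factor only}. Then $\alpha$ is equivariant.

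We regard the algebra $\Sym(V\oplus V)$ of constant coefficient differential operators on $S$ as polynomials in $(p,q)\in V^*\times V^*$. Define
\[C=\Omega^\bullet(Y)\otimes\Sym(V\oplus V),\qquad\nabla=\d+\langle p,\d v\rangle+\langle q,\d w\rangle.\]
Let $F_rC^j$ consist of the $j$-forms of degree at most $r+j$ in $(p,q)$. The complex $C[e]$ computes the direct image $\alpha_+\omega_Y$ of right $\D$-modules.

\begin{prop}\label{prop:isotypic}
After shifting degree and filtration by $e$, there is a filtered quasi-isomorphism $K_\chi(V)\to(C\otimes\chi)^G$.
\end{prop}
\begin{proof}
Let $\theta=g^{-1}\d g=\theta^ix_i$ and $u=q\circ g$. These are invariant, and
\[(C\otimes\chi)^G=\chi(g)\cdot\textstyle\bigwedge(\theta,\d v)\otimes\bC[v,p,u].\]
We have $\d u=u\circ\theta$ and
\[\langle p,\d v\rangle+\langle q,\d w\rangle=\langle p+u,\d v\rangle+\langle u,\theta v\rangle.\]

The forms of top degree in $\d v$ that do not depend on $p$ constitute a subcomplex. Its inclusion is a quasi-isomorphism on associated gradeds, because the components of $p+u$ form a regular sequence with quotient $\bC[v,u]$. This subcomplex is $\C^\bullet(\g,\bC[v,u])$, where an element $\xi\in\g$ with matrix $(\xi_{ba})$ acts by
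\[\sum_{a,b}\xi_{ba}\,u_b\,(v_a+\partial/\partial u_a)+\chi(\xi).\]

Identify $\bC[v,u]$ with $\D(V)$ by sending $u_b$ to $\partial/\partial v_b$ and writing derivatives on the right. Right multiplication by $v_a$ becomes $v_a+\partial/\partial u_a$. Since $\xi_V=-\sum\xi_{ba}v_a\,\partial/\partial v_b$, the displayed operator is $P\mapsto-P\mu_\chi(\xi)$.

As $\g$ is unimodular, contraction with a generator of $\det\g$ identifies this cochain complex with the chain complex $K_\chi(V)$. A tensor $P\otimes\xi_1\wedge\dots\wedge\xi_k$ corresponds to an $(e-k)$-form of filtration degree $\mathrm{ord}(P)+k-e$.
\end{proof}

\subsection{Compactification}

We use the following facts about toroidal embeddings, see \cite[Section 6.2]{BKu} and \cite[Appendix]{Br}. Every projective $G\times G$-equivariant compactification of $G$ is dominated by a smooth projective one, $\overline G$, with these properties:
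\begin{itemize}
\item The boundary $D=\sum D_i$ is a simple normal crossing divisor.
\item For each $i$ there is a cocharacter $\lambda_i\neq0$ which extends to a curve $\mathbb A^1\to\overline G$. At $t=0$ this curve meets $D_i$ transversally in a point $z_i$ of the dense $G\times G$-orbit of $D_i$.
\item Let $P_i$ be the parabolic subgroup whose Lie algebra is the sum of the non-positive weight spaces of $\lambda_i$. The stabilizer of $z_i$ projects onto $P_i$ in the left copy of $G$. The resulting map from the orbit of $z_i$ to $G/P_i$ extends to $D_i$.
\end{itemize}

Sending $g$ to its graph $\{(v,gv)\}$ is a $G\times G$-equivariant map from $G$ to a Grassmannian of $V\oplus V$. We choose $\overline G$ so that this map extends. We obtain a subbundle $\Gamma$ of the trivial bundle $V\oplus V$ on $\overline G$, and we denote the quotient bundle by $\Gamma'$.

Let $\pi\colon\overline Y\to\overline G$ be the total space of $\Gamma$. It is smooth and contains $Y$ as the complement of the normal crossing divisor $\pi^{-1}D$. It is closed in $\overline G\times S$, so $\alpha$ extends to a projective morphism $\overline\alpha\colon\overline Y\to S$. For any integral divisor $E=\sum k_iD_i$, consider the complex of sheaves
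\[\cC(E)=\Omega^\bullet_{\overline Y}(\log\pi^{-1}D)\otimes\pi^*\cO(E)\otimes\Sym(V\oplus V),\]
with the differential and filtration given by the same formulas as for $C$.

Our input from Hodge theory is the following theorem of Saito, see \cite[Theorem 2.14 and Proposition 3.11]{Sai} and \cite[Sections 3 and 4]{MP}. Let $j\colon Y\to\overline Y$ be the complement of a simple normal crossing divisor in a smooth variety of dimension $e$. Then $\Omega^{e+\bullet}_{\overline Y}(\log)\otimes\D_{\overline Y}$, filtered by order minus form degree, resolves $j_+\omega_Y$ with its Hodge filtration. Its filtered direct image under a projective morphism to a smooth variety is strict.

In our situation this direct image is $R\overline\alpha_*\cC(0)[e]$. Since $S$ is affine, we conclude that
\begin{equation}\label{eq:saito}
\mathbb H^\bullet(\overline Y,F_r\cC(0))\to\mathbb H^\bullet(\overline Y,\cC(0))\quad\text{is injective for all }r.
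\end{equation}

\subsection{Vanishing on the boundary}

Define
\[\eta_i=\rho_V(-\lambda_i)-\rho_\g(-\lambda_i)-\langle\chi,-\lambda_i\rangle.\]
Condition \eqref{eq:star} gives $\eta_i\geq0$, and its strict form gives $\eta_i>0$.

\begin{prop}\label{prop:boundary}
Let $E=\sum k_jD_j$ and suppose that $k_i+\eta_i>0$. Then for every $r$ the map
\[\bigl(\mathbb H^\bullet(\overline Y,F_r\cC(E-D_i))\otimes\chi\bigr)^G\to\bigl(\mathbb H^\bullet(\overline Y,F_r\cC(E))\otimes\chi\bigr)^G\]
is an isomorphism.
\end{prop}
\begin{proof}
The filtration is bounded below and taking invariants is exact. So it suffices to show that the restriction of $\gr\cC(E)\otimes\chi$ to $\pi^{-1}D_i$ has no invariant hypercohomology.

The differential of $\gr\cC(E)$ is exterior multiplication by $\langle p,\d v\rangle+\langle q,\d w\rangle$. Filter this complex by the number of forms pulled back from $\overline G$, using
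\[0\to\pi^*\Omega^1_{\overline G}(\log D)\to\Omega^1_{\overline Y}(\log\pi^{-1}D)\to\pi^*\Gamma^*\to0.\]
On the graded pieces, the differential is that of the Koszul complex $\bigwedge^\bullet\Gamma^*\otimes\Sym(V\oplus V)$. Since $\Gamma$ is a subbundle, this complex resolves $\det\Gamma^*\otimes\Sym\Gamma'$. Pushing forward along the affine map $\pi$, we are reduced to proving that $H^\bullet(D_i,\mathcal E)^G=0$ for
\[\mathcal E=\bigl(\Omega^a_{\overline G}(\log D)\otimes\cO(E)\otimes\det\Gamma^*\otimes\Sym(\Gamma^*\oplus\Gamma')\otimes\chi\bigr)\big|_{D_i}.\]

Write $\lambda=\lambda_i$ and $z=z_i$. Let $W$ be the fiber of $D_i\to G/P_i$ through $z$, so that $D_i=G\times_{P_i}W$. The orbit $(P_i\times G)z=(1\times G)z$ is dense in $W$. The left action of $\lambda$ fixes $z$ and commutes with the right action of $G$. Hence it fixes $W$ pointwise, and its weights on $\mathcal E|_W$ can be computed at $z$.
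\begin{itemize}
\item Since $\lambda(s)\lambda(t)=\lambda(st)$, the normal line to $D_i$ has weight $1$. No other component of $D$ contains $z$, so $\cO(E)$ has weight $k_i$.

\item The logarithmic tangent space is an extension of $\T_zD_i$ by a trivial line. Its nonzero weights are those of $\g/\mathrm{Lie}(P_i)$, which are the positive weights of $\g$. So all weights of $\Omega^a_{\overline G}(\log D)$ are at least $-\rho_\g(\lambda)=-\rho_\g(-\lambda)$.

\item The limit of the graphs of $\lambda(t)$ is
\[\Gamma_z=(V_{>0}\oplus0)\oplus\{(v,v):v\in V_0\}\oplus(0\oplus V_{<0}).\]
Recall that $G$ acts only on the second copy of $V$. So $\Gamma_z^*$ and $\Gamma'_z$ have non-negative weights, and $\det\Gamma_z^*$ has weight $\rho_V(-\lambda)$.
\end{itemize}
Adding the weight $\langle\chi,\lambda\rangle$ of $\chi$, we see that every weight of $\mathcal E|_W$ is at least $k_i+\eta_i>0$. The same then holds for $H^\bullet(W,\mathcal E|_W)$.

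Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $P_i$, and let $L$ be the centralizer of $\lambda$. By Frobenius reciprocity, there is a spectral sequence
\[H^\bullet(\mathfrak u,H^\bullet(W,\mathcal E|_W))^L\Longrightarrow H^\bullet(D_i,\mathcal E)^G.\]
The weights of $\mathfrak u^*$ are positive. Thus $\lambda$ has only positive weights on $\bigwedge^\bullet\mathfrak u^*\otimes H^\bullet(W,\mathcal E|_W)$, and there are no $L$-invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $X=V$]
Assume \eqref{eq:star}. Then Proposition \ref{prop:boundary} applies whenever $k_i\geq1$. Starting from $E=0$, we add one component at a time and pass to the colimit over effective $E$. Since $Y$ is affine, we obtain isomorphisms
\[\bigl(\mathbb H^\bullet(\overline Y,F_r\cC(0))\otimes\chi\bigr)^G\cong H^\bullet(F_rC\otimes\chi)^G,\]
compatible as $r$ varies. By \eqref{eq:saito}, the complex $(C\otimes\chi)^G$ is strict. By Proposition \ref{prop:isotypic}, so is $K_\chi(V)$.

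If all $\eta_i>0$, Proposition \ref{prop:boundary} also applies when $k_i=0$. So we may further replace $\cC(0)$ by $\cC(-D)$. The logarithmic complex twisted by $-D$ is dual to the untwisted one, so $\cC(-D)[e]$ computes $\alpha_!\omega_Y$. The map $\alpha$ is affine, so $\alpha_!\omega_Y$ has no cohomology in negative degrees. Hence neither does $K_\chi(V)$. By strictness, neither does its associated graded.
\end{proof}

\subsection{Slices}\label{sect:slices}

\begin{proof}[Proof of Theorem \ref{thm:main} in general]
The two conclusions assert the vanishing of the sheaves
\[\ker\bigl(H^k(F_rK_\chi(X))\to H^k(K_\chi(X))\bigr)\qquad\text{and}\qquad H^{k}(\gr_rK_\chi(X)),\quad k<0,\]
where the first is taken for all $k$. These sheaves are coherent and equivariant, so it is enough to work near a closed orbit $Gx$. They are compatible with equivariant \'etale pullback.

Let $H$ be the identity component of the stabilizer of $x$, which is reductive, and let $V=\T_xX/\g x$. By Luna's slice theorem \cite{Lu}, we may replace $X$ by $G\times_HV$.

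Let $G\times H$ act on $G\times V$ by $(a,h)(g,v)=(agh^{-1},hv)$. The projection $\sigma\colon G\times V\to X$ is a principal $H$-bundle. The map $\D_{G\times V}\to\sigma^*\D_X$ induces
\[K_{(\chi,0)}(G\times V)\to\sigma^*K_\chi(X).\]
This is a filtered quasi-isomorphism, because the components of the moment map of $H$ form a regular sequence cutting out $\sigma^*\T^*X$.

Right multiplication by the function $\chi(g)^{-1}$ identifies $K_{(\chi,0)}(G\times V)$ with $K_{(0,\chi|_H)}(G\times V)$. The same argument for the principal $G$-bundle $G\times V\to V$ compares the latter complex with the pullback of $K_{\chi|_H}(V)$. By faithful flatness we are reduced to the representation $V$ of $H$.

Finally, $\T_xX\cong\g/\h\oplus V$ as a representation of $H$. So $\rho_{\T_xX}-\rho_\g=\rho_V-\rho_\h$ on cocharacters of $H$, and the hypothesis is inherited.
\end{proof}

\section{Applications}

\subsection{Quantization of the reduction}

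Filter $\BRST_q(\D(X))$ by the order of differential operators plus the number of $b_i$. Commutators lower this filtration by one. The associated graded is the $\bP_1$-algebra $\BRST(\cO(\T^*X))$.

\begin{cor}\label{cor:brst}
Suppose that \eqref{eq:star} holds and equip $\D(X)$ with the moment map $\mu_\chi$. Then there is an isomorphism of graded Poisson algebras
\[\gr H^\bullet\BRST_q(\D(X))\cong H^\bullet\BRST(\cO(\T^*X)).\]
Consequently $H^\bullet\widehat R_q(\D(X))$ is a filtered quantization of $H^\bullet\widehat R(\cO(\T^*X))$. Moreover,
\[\gr\bigl(\D(X)/\D(X)\mu_\chi(\g)\bigr)^G\cong\cO(\mu^{-1}(0))^G,\]
where $\mu^{-1}(0)$ is the scheme-theoretic fiber.
\end{cor}
\begin{proof}
By \eqref{eq:normal}, the quantum BRST complex is $\C^\bullet(\g,K_\chi(X))$. Since $G$ is reductive, the inclusion of $\Lambda^G\otimes K_\chi(X)^G$ is a filtered quasi-isomorphism. So the BRST complex is strict by Theorem \ref{thm:main}. The isomorphism $\gr H\cong H(\gr)$ takes a cocycle to its symbol, so it preserves products and brackets.

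The second claim follows from Theorems \ref{thm:classical} and \ref{thm:quantum}. The last claim is the invariant part of $\gr H^0(K_\chi(X))\cong H^0(\gr K_\chi(X))$.
\end{proof}

\begin{example}\label{ex:adjoint}
For the adjoint action on $\g$ or on $G$, condition \eqref{eq:star} holds with equality for $\chi=0$. In particular, the symbols of $\D(\g)\mu_0(\g)$ form the ideal of the commuting scheme.

Let $\mathfrak t$ be a Cartan subalgebra with Weyl group $W$. The Harish-Chandra map $\D(\g)^G\to\D(\mathfrak t)^W$ has kernel $(\D(\g)\mu_0(\g))^G$ by \cite{LS}. Its associated graded is the restriction map, which is surjective by \cite{Jo}. Hence the last claim of Corollary \ref{cor:brst} says that the ring of invariant functions on the commuting scheme is $\cO(\mathfrak t\times\mathfrak t)^W$. This recovers the theorem of \cite{LNY} for Lie algebras.
\end{example}

\begin{example}
For a representation $V$ and $\chi=\frac12\tr_V$, condition \eqref{eq:star} reads
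\[\rho_{V\oplus V^*}\geq2\rho_\g.\]
Its strict form says that the gauge theory $(G,V)$ is good or ugly in the sense of \cite{GW}. So every such theory has a flat moment map.

Let $V$ be the space of representations of a quiver with dimension vector $a$, and let $(-,-)$ be the symmetrized Euler form. Given $\lambda$, let $a_{\leq j}$ be the dimension vector of the sum of its weight spaces of weight at most $j$. Counting weights gives
\[\rho_{V\oplus V^*}(\lambda)-2\rho_\g(\lambda)=-\sum_{j\in\mathbb Z}(a_{\leq j},a-a_{\leq j}).\]
So \eqref{eq:star} holds exactly when $(b,a-b)\leq0$ for all $0\leq b\leq a$. For an affine quiver and $a=n\delta$ we have $(b,a-b)=-(b,b)\leq0$, so the theorem applies. For $n\geq2$ the moment map is not flat, even after dividing $G$ by the scalars \cite[Theorem 1.1]{CB}.
\end{example}

\subsection{Sharpness}

\begin{prop}\label{prop:abelian}
Suppose that $X$ is irreducible and $K_\chi(X)$ is strict. Then the stabilizer $\g_x$ of a general point is abelian and $\chi|_{\g_x}=0$. In particular, this holds under \eqref{eq:star}.
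\end{prop}
\begin{proof}
Strictness is preserved by localization on $X$. Restrict to an affine open set on which the stabilizers form a vector bundle, and let $s,s'\in\cO\otimes\g$ be sections of this bundle.

We have $\d s=-\chi(s)\in F_0$. Since $F_0$ vanishes in degree $-1$, strictness gives $\chi(s)=0$. It follows that $\d(s\wedge s')=-[s,s']\in F_1$, where the bracket is pointwise. Since $F_1$ vanishes in degree $-2$, we get $[s,s']=0$.
\end{proof}

\begin{example}
Let $\mathrm{SO}_n$, $n\geq3$, act on $(\bC^n)^k$, and take $\chi=0$. If $\ell_1\geq\ell_2\geq\cdots$ are the absolute values of the coordinates of $\lambda$, then
\[\rho_V(\lambda)=k\sum_i\ell_i,\qquad\rho_\g(\lambda)=\sum_i(n-2i)\ell_i.\]
So \eqref{eq:star} holds for $k\geq n-2$. For $k<n-2$ the general stabilizer $\mathfrak{so}_{n-k}$ is not abelian. Hence $K_0(V)$ is strict if and only if $k\geq n-2$.
\end{example}

Now let $G$ be a connected complex semisimple group and $H\subset G$ a connected reductive subgroup. Benoist and Kobayashi proved that the following conditions are equivalent \cite{BK1,BK2}:
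\begin{itemize}
\item the unitary representation $L^2(G/H)$ is tempered;
\item $2\rho_\h\leq\rho_\g$ on cocharacters of $H$;
\item the stabilizer in $\h$ of a general point of $G/H$ is abelian.
\end{itemize}

\begin{cor}\label{cor:tempered}
The complex $K_0(G/H)$ for the action of $H$ is strict if and only if $L^2(G/H)$ is tempered.
\end{cor}
\begin{proof}
If the complex is strict, the third condition holds by Proposition \ref{prop:abelian}.

Conversely, assume the second condition, and let a cocharacter $\lambda$ of $H$ fix $x=aH$. Then $\lambda'=a^{-1}\lambda a$ is also a cocharacter of $H$, and
\[\rho_{\T_x(G/H)}(\lambda)=\rho_\g(\lambda')-\rho_\h(\lambda')\geq\tfrac12\rho_\g(\lambda')=\tfrac12\rho_\g(\lambda)\geq\rho_\h(\lambda).\]
The variety $G/H$ is smooth and affine, so Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
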